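\documentclass{ws-procs975x65}

\begin{document}

\title{EVOLVING THE METRIC PSEUDOSPECTRALLY TO ARBITRARY ORDER \\
  ACROSS MOVING STELLAR SURFACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a two-grid algorithm for the Einstein-hydrodynamics equations whose spectral error decreases as any prescribed power of the number of modes, even when a stellar surface moves through the spectral domain. Several copies of the metric are evolved with differently smoothed sources, and they are then combined by a one-sided extrapolation. We prove this rate for the nonlinear generalized harmonic equations in three dimensions, first for given matter with a surface or a shock, and then for a polytropic star coupled to the metric. In the coupled case, the only other error is the measured defect of the fluid solver. The results are analytic, and no simulations are reported.
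\end{abstract}

\bodymatter

\section{Introduction}\label{intro}

Gravitational waveforms from neutron star binaries must be computed accurately over many orbits. Pseudospectral (PS) methods are well suited to such problems when the fields are smooth. At the surface of a star, however, the stress-energy tensor has only a few continuous derivatives, and so does the metric.

One approach is to evolve the metric on a PS grid and the fluid on a separate finite difference (FD) grid. Dimmelmeier {\it et al.}~\cite{MofM} introduced it in conformally flat gravity, and Duez, Kidder and Teukolsky~\cite{DKT} extended it to full general relativity. The latter authors found that, for an $n=1$ polytrope, the domain containing the surface dominates the PS error and converges only quadratically. The same rate appears when the fluid is held fixed~\cite{D08}, so improving the fluid solver cannot remove it.

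Later codes have confined the difficulty to the neighborhood of the surface. Discontinuous Galerkin methods use limiters there~\cite{HKT} or switch to FD cells~\cite{Deppe,Adhikari}. A recent fifth-order FD code attains its design order inside the star but loses it near the surface~\cite{RAKI}. Tracking the surface has given up to seventh-order convergence on a frozen $1+1$ dimensional spacetime~\cite{WS}, and has also been carried out for spherical liquid stars~\cite{Marshall}.

Another possibility is to recover the accuracy by processing the data. For linear hyperbolic equations with smooth coefficients, smoothing before and after the evolution restores high order away from discontinuities~\cite{ML,MMO}. Related techniques regularize singular sources~\cite{SJ}, or detect edges and apply one-sided mollifiers~\cite{PMS}. Richardson extrapolation in a layer width has been used for penalized solid walls~\cite{HVB}. The linear theory does not cover Einstein's equations, whose coefficients are themselves nonsmooth and in which the smoothing error interacts with itself.

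Here we show that the quadratic limit can be removed. With $N$ modes per direction and $M$ copies of the metric, the spectral error is $O(N^{-\theta M})$ for any chosen $\theta<1$. For example, six copies with $\theta=0.9$ give order $5.4$. The bound holds in the wave zone and throughout the star, right up to its surface. No symmetry is assumed, and the surface is neither tracked nor fitted during the evolution. To our knowledge, no earlier method has been shown to reach arbitrary order for a dynamical metric under these conditions.

\section{Numerical Algorithm}\label{code}

We work in a periodic box of side $2\pi$ for $0\le t\le t_1$. Indices $a,b$ run over spacetime and $i,j$ over space. We write $\partial$ for the spacetime gradient, $\partial_x$ for the spatial gradient, and $g$ for the array of inverse metric components $g^{ab}$. In a generalized harmonic gauge~\cite{GH}, Einstein's equations take the form
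\begin{equation}\label{ein}
{\cal R}[g,\psi]\equiv\gamma^{ab}(g)\,\partial_a\partial_b g-Q(t,x,g,\partial g)-S(g)\psi=0 ,
\end{equation}
where $\gamma^{ab}=g^{ab}/g^{00}$, $\psi^{ab}=T^{ab}$, and
\[
(S(g)\psi)^{ab}=\frac{16\pi}{g^{00}}\Big(\psi^{ab}-\tfrac12 g^{ab}g_{cd}\psi^{cd}\Big).
\]
We allow $Q$ to be any smooth function, so it may include gauge sources and constraint damping.

Let $\Sigma$ be a smooth hypersurface, not necessarily connected, which divides spacetime into an inside and an outside. We write $\Sigma=\{d=0\}$, with $d>0$ inside. Here $d$ is smooth, $|\partial_xd|\le1$, and near $\Sigma$ it equals the signed coordinate distance within each slice. A function $v$ is {\it piecewise smooth} if it equals a globally smooth function $v^\pm$ where $\pm d>0$. We assume the following about the exact solution.

\medskip\noindent
{\bf (A)} The source $\psi$ is piecewise smooth, $g$ is $C^1$ and piecewise smooth, and Eq.~(\ref{ein}) holds off $\Sigma$. Moreover $g^{00}<0$, $g^{ij}$ is positive definite, and $\Sigma$ is timelike, i.e.\ $g^{ab}\partial_ad\,\partial_bd>0$ on $\Sigma$.
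\medskip

\noindent
The source may jump across $\Sigma$, as it does at a shock. All of our approximations will stay uniformly close to $g$. We may therefore modify $\gamma$, $Q$ and $S$ for distant values of the metric so that they are smooth everywhere.

To avoid a mismatch between the initial metric and the smoothed source, we start from flat space at a time $t_0<0$. By Borel's lemma, the Taylor series at $t=0$ provide extensions of $\Sigma$ and $g$ to a short interval $[t_0,0]$, with $g$ still $C^1$ and piecewise smooth and the inequalities in (A) still true. Call the extended metric $\hat g$, and extend $Q$ smoothly as well. Let $\eta={\rm diag}(-c_0^{-2},1,1,1)$ with $c_0>\max|\partial_td|$, and let $\zeta(t)\in[0,1]$ be smooth, zero near $t_0$ and one near $0$. For $t<0$ we set $g=\eta+\zeta(\hat g-\eta)$, multiply $Q$ by $\zeta$, and {\it define} $\psi$ by Eq.~(\ref{ein}). This is possible because $S$ is invertible.

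The inequalities in (A) are convex in $g^{ab}$, so (A) now holds on $[t_0,t_1]$. Near $t_0$ we have $g=\eta$, $Q=0$ and $\psi=0$. The artificial source for $t<0$ is part of the input, and for an equilibrium star it is explicit.

We now fix an integer $M$ and a number $0<\theta<1$, and set $\delta=N^{-\theta}$. Let $\phi$ be smooth, supported in the unit ball, with integral one, and put $\phi_\delta(x)=\delta^{-3}\phi(x/\delta)$. Finally, we choose a smooth spatial vector field $\xi(t,x)$, independent of $N$, such that
\begin{equation}\label{xi}
\xi\cdot\partial_xd\ge3\quad\hbox{on }\Sigma .
\end{equation}
This requires only a rough knowledge of the surface. For a star-shaped body, $\xi$ can be a large multiple of the vector pointing to its center. The algorithm has three parts.

{\it From the fluid grid to the PS grid.} Let $\tilde\psi$ be the stress-energy tensor supplied by the fluid grid, with $\tilde\psi=\psi$ for $t<0$. For $m=1,\dots,M$ we form the spatial average $\phi_{m\delta}*\tilde\psi$.

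{\it On the PS grid.} We evolve $M$ trigonometric polynomials $g_m$, of degree at most $N$ in each direction, from the data $g_m=\eta$, $\partial_tg_m=0$ at $t_0$. There are $J$ collocation points per direction, with $3N<J\le4N$. Writing $(\cdot,\cdot)_J$ for the $L^2$ product computed by the trapezoidal rule on these points, we require
\begin{equation}\label{scheme}
\big({\cal R}[g_m,\phi_{m\delta}*\tilde\psi],\,k\big)_J=0
\end{equation}
for every trigonometric polynomial $k$ of degree at most $N$. Since $\gamma^{00}=1$, this is an explicit equation for $\partial_t^2g_m$. It is ordinary collocation with Orszag's filter~\cite{Orszag}. We leave time continuous.

{\it From the PS grid to the fluid grid.} The fluid is evolved in the metric
\begin{equation}\label{extrap}
\tilde g(t,x)=\sum_{m=1}^M c_m\,g_m\big(t,x+m\delta\,\xi(t,x)\big),\qquad
c_m=(-1)^{m-1}\binom Mm .
\end{equation}
The shifted values can be found by Boyd's interpolation~\cite{Boyd}. The shift carries each point of the star clear of the smoothed layer, and the weights cancel the errors of both the smoothing and the shift.

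\section{Convergence}\label{conv}

We write $\|\cdot\|$ for the $L^2$ norm on a slice and put $\|e\|_E=\|e\|+\|\partial e\|$. The notation $X\lesssim Y$ means $X\le CY$ with $C$ independent of $N$ and $\delta$, and $X\asymp Y$ means that this holds both ways. We measure the metric error by
\[
{\rm Err}(t)=\|\tilde g-g\|_{L^2(U_t)}+\|\partial(\tilde g-g)\|_{L^2(U_t)} ,
\]
where $U_t$ is the set on which $d\ge0$ or $d\le-M(2+\max|\xi|)\delta$. Thus $U_t$ omits only a thin layer just outside $\Sigma$. Evaluating Eq.~(\ref{extrap}) with $-\xi$ gives the bounds below on all of $\{d\le0\}$, so that layer can be recovered too.

\begin{theorem}[Given matter]\label{thm1}
Assume (A) and $\theta M>3/2$, and let $\epsilon=\int_0^{t_1}\|\tilde\psi-\psi\|\,dt$. There are constants $c,C>0$ such that, if $N$ is large and $\epsilon\le cN^{-3/2}$, then Eq.~(\ref{scheme}) has a solution up to $t_1$, and
\[
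\sup_{0\le t\le t_1}{\rm Err}(t)\le C\,(N^{-\theta M}+\epsilon).
\]
\end{theorem}

For the coupled problem, we take a polytrope $P=\kappa\rho^\Gamma$ with $\Gamma=1+1/n$ and integer $n\ge1$. Its energy density is $\mu(\rho)=\rho+n\kappa\rho^\Gamma$. In terms of the specific enthalpy $h$,
\begin{equation}\label{eos}
\rho(h)=\Big[\frac{(h-1)_+}{(n+1)\kappa}\Big]^n,\qquad P(h)=\kappa\rho(h)^\Gamma,\qquad \frac{dP}{dh}=\rho .
\end{equation}
These formulas make sense for $h<1$, where they describe vacuum.

\medskip\noindent
{\bf (B)} For $t\ge0$, $\psi^{ab}=T^{ab}=\rho hu^au^b+Pg^{ab}$ describes such a fluid, which occupies $\{d>0\}$ and satisfies the relativistic Euler equations. The fields $h$ and $u^a$ are smooth up to $\Sigma$, and $h=1$, $\partial_xh\ne0$ on $\Sigma$.
\medskip

\noindent
The last condition is the usual one for the surface of a star held together by gravity.

Put $\lambda=\max(-d,0)$. We extend $V_a=u_a/h$ to a smooth, future-directed timelike covector on the whole box, and set $h=(-g^{ab}V_aV_b)^{-1/2}$ everywhere. The extension can be chosen so that
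\begin{equation}\label{hout}
1-h\gtrsim\lambda\quad\hbox{outside the star.}
\end{equation}
Near $\Sigma$, any smooth extension has this property by (B). Farther out we interpolate to a large multiple of $-dt$, using the convexity of the sets $\{V:h\le{\rm const}\}$ in the future cone.

We allow any fluid solver which returns a $\Gamma$-law gas, possibly heated:
\[
\tilde\psi^{ab}=\tilde T^{ab}=\big(\tilde\rho+(n+1)\tilde P\big)\tilde u^a\tilde u^b+\tilde P\tilde g^{ab},\qquad
\tilde g_{ab}\tilde u^a\tilde u^b=-1 .
\]
We require the floors and ceilings
\begin{equation}\label{ceil}
\tilde\rho\ge0,\qquad \kappa\tilde\rho^\Gamma\le\tilde P\le\Lambda,\qquad 0<\tilde u^0\le\Lambda ,
\end{equation}
with $\Lambda$ independent of $N$. Let $\tilde\nabla$ be the connection of $\tilde g$, and let $d\omega=\sqrt{-\det\tilde g_{ab}}\,d^3x$. The {\it defect} of the solver is
\begin{equation}\label{defect}
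{\cal D}(t)=\Big[\int(\tilde T^{0b}V_b+\tilde\rho\tilde u^0)\,d\omega\Big]_0^t-\int_0^t\!\!\int\tilde T^{ab}\tilde\nabla_aV_b\,d\omega\,dt' .
\end{equation}
This is its truncation error in the conservation laws for energy-momentum and baryon number, tested against the smooth fields $V$ and $1$. It vanishes for any weak solution of these laws in the metric $\tilde g$.

To measure the fluid error, define $\bar h=(-\tilde g^{ab}V_aV_b)^{-1/2}$ and
\begin{equation}\label{K}
K^a=P(\bar h)\,\tilde g^{ab}V_b-\tilde T^{ab}V_b-\tilde\rho\tilde u^a,\qquad {\cal E}(t)=\int K^0\,d\omega .
\end{equation}
We will see that ${\cal E}$ is a nonnegative relative entropy.

\begin{theorem}[Coupled evolution]\label{thm2}
Assume (A), (B) and $\theta M>3/2$. Suppose that the coupled algorithm is run up to $t_1$ with a fluid solver obeying Eq.~(\ref{ceil}), and let $\epsilon^2={\cal E}(0)+\sup_t|{\cal D}(t)|$. There are constants $c,C>0$ such that, if $N$ is large and $\epsilon\le cN^{-3/2}$, then
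\[
\sup_{0\le t\le t_1}\Big({\rm Err}(t)+\|\tilde T-T\|+\|\tilde\rho-\rho\|\Big)\le C\,(N^{-\theta M}+\epsilon).
\]
If the fluid starts with the exact density, pressure and coordinate velocity, then ${\cal E}(0)\lesssim N^{-2\theta M}$.
\end{theorem}

We first show that the smoothed problem has an approximate solution which, outside a thin layer, depends smoothly on $\delta$ down to $\delta=0$. We then compare the numerical solution with it, in the manner of Strang~\cite{Strang}. Finally we estimate the response of the fluid.

\subsection{The smoothed problem}

Let ${\cal A}$ be the class of families, defined for small $\delta>0$, of the form
\[
f_\delta(t,x)=F\big(t,x,d(t,x)/\delta,\delta\big).
\]
The {\it profile} $F(t,x,s,\delta)$ must be smooth up to $\delta=0$. For some $R<2$, it must also equal a function $F^\pm(t,x,\delta)$ independent of $s$ when $\pm s\ge R$. This class is closed under sums, products and composition with smooth functions, and its members are uniformly bounded. If $f\in{\cal A}$ then $\delta\,\partial f\in{\cal A}$, so
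\begin{equation}\label{derivs}
|\partial^kf|\lesssim\delta^{-k}.
\end{equation}
We write $f\in{\cal A}^2$ if $f$, $\partial f$ and $\partial^2f$ all belong to ${\cal A}$.

Off $\Sigma$, $f_\delta$ tends to the piecewise smooth function $\langle f\rangle=F^\pm(t,x,0)$. This limit commutes with algebraic operations, composition and differentiation. We say that a function or family {\it vanishes initially} if it is zero on a fixed neighborhood of $t=t_0$. Its profile and its extensions $v^\pm$ will then be chosen to vanish initially too, by a cutoff in time. We fix a smooth $\chi(s)\in[0,1]$ which is $0$ for $s\le-1$ and $1$ for $s\ge1$.

\begin{lemma}\label{lem1}
(a) The family $\psi_\delta=\phi_\delta*\psi$ belongs to ${\cal A}$, and $\langle\psi_\delta\rangle=\psi$.

(b) If $v$ is $C^1$ and piecewise smooth, then $v^\flat=v^-+\chi(d/\delta)(v^+-v^-)$ belongs to ${\cal A}^2$. It satisfies $\langle v^\flat\rangle=v$ and $\|v^\flat-v\|_{C^1}\lesssim\delta$.
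\end{lemma}

\begin{proof}
(a) Write $\psi=\psi^-+1_{d>0}\,w$ with $w$ smooth. Convolutions of smooth functions with $\phi_\delta$ are smooth up to $\delta=0$, so we need only treat the second term. Put
\[
\ell=\frac{d(t,x)-d(t,x-\delta y)}{\delta}=\int_0^1y\cdot\partial_xd(t,x-\tau\delta y)\,d\tau .
\]
This function is smooth, and $|\ell|\le1$ for $|y|\le1$. The second term has the profile
\[
\int_{\ell<s}\phi(y)\,w(t,x-\delta y)\,d^3y ,
\]
which is independent of $s$ for $s\ge1$ and for $s\le-1$. Near $\Sigma$ we have $\partial_y\ell=\partial_xd(t,x-\delta y)\ne0$. We can then take $\ell$ locally as an integration variable, which shows that the profile is smooth. Away from $\Sigma$ we use the profile $\chi(s)\,\phi_\delta*w$ instead, and we join the two by a partition of unity.

(b) Since $v$ is $C^1$, we have $v^+-v^-=d^2w$ with $w$ smooth. With $s=d/\delta$, the first two derivatives of $\chi(s)d^2$ with respect to $d$ are $(2\chi+s\chi')d$ and $2\chi+4s\chi'+s^2\chi''$. Both lie in ${\cal A}$. Finally, $v^\flat-v=(\chi-1_{d>0})d^2w$ is supported in $|d|\le\delta$, which gives the estimate.
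\end{proof}

The next lemma removes residuals which are confined to the layer.

\begin{lemma}\label{lem2}
Suppose that $\gamma_\delta^{ab}\in{\cal A}$ converges uniformly to $\gamma^{ab}(g)$, and that $f\in{\cal A}$ has $\langle f\rangle=0$. Then there is $y\in{\cal A}^2$ such that $y$, $\partial y$ and $\gamma_\delta^{ab}\partial_a\partial_by-f$ all belong to $\delta{\cal A}$. If $f$ vanishes initially, so does $y$.
\end{lemma}

\begin{proof}
By Taylor's theorem, $f=F(t,x,d/\delta,0)$ modulo $\delta{\cal A}$. This function vanishes where $|d|\ge R\delta$, because $\langle f\rangle=0$. We can therefore multiply its profile by cutoffs in $s$ and $d$ without changing it for small $\delta$. The result is a profile $F_0(t,x,s)$ supported in $|s|\le R'$, with $1<R'<2$, and in as thin a neighborhood of $\Sigma$ as we like.

Let $q(t,x,s)$ be the profile of $\gamma_\delta^{ab}\partial_ad\,\partial_bd$ at $\delta=0$. By uniform convergence, on $\Sigma$ it equals $\gamma^{ab}(g)\partial_ad\,\partial_bd$ for every $s$. This is nonzero because $\Sigma$ is timelike, so we may assume $q\neq0$ on the support of $F_0$. Solve $\partial_s^2Y=F_0/q$ with $Y=0$ for $s\le-R'$, and set $y=\delta^2Y(t,x,d/\delta)$.

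For $s\ge R'$ we have $Y=Y_0(t,x)+sY_1(t,x)$. Hence $\partial_sY\in{\cal A}$, and
\[
\delta Y=\delta\,(Y-\chi sY_1)+\chi\,d\,Y_1\in{\cal A}.
\]
The same holds for the derivatives of $Y$ in $(t,x)$ at fixed $s$. The chain rule now gives $y,\partial y\in\delta{\cal A}$ and
\[
\partial_a\partial_by=\partial_ad\,\partial_bd\;\partial_s^2Y\quad\hbox{modulo }\delta{\cal A}.
\]
Contracting with $\gamma_\delta^{ab}$ finishes the proof.
\end{proof}

Residuals outside the layer are removed by solving a linear wave equation. We use the standard method of tangential derivatives~\cite{RM}.

\begin{lemma}\label{lem3}
Let $L=\gamma^{ab}(g)\partial_a\partial_b+b^a\partial_a+b$, where $b^a$ and $b$ are piecewise smooth matrices. Let $f$ be piecewise smooth and vanish initially. Then $Lv=f$ has a $C^1$, piecewise smooth solution which vanishes initially.
\end{lemma}

\begin{proof}
Let $Z$ range over the vector fields $d\,\partial_a$ and $\partial_ad\,\partial_b-\partial_bd\,\partial_a$. Replace $f$ and each coefficient $k$ of $L$ by $k^-+\chi(d/\tau)(k^+-k^-)$, with $\tau$ small. Since $Zd$ is a smooth multiple of $d$, all $Z$-derivatives of the new functions are bounded uniformly in $\tau$. The new $\gamma^{ab}$ are uniformly Lipschitz and uniformly hyperbolic. The regularized problem has a smooth solution $v$ which vanishes initially.

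Near $\Sigma$, put ${\cal N}=\partial_xd\cdot\partial_x$. Then $\partial_a-(\partial_ad){\cal N}$ is a smooth combination of the $Z$. The coefficient of ${\cal N}^2$ in $L$ is therefore $\gamma^{ab}\partial_ad\,\partial_bd\ne0$, and we can solve for ${\cal N}^2$. Away from $\Sigma$ the $Z$ span all directions. Thus, for any function $k$,
\begin{equation}\label{normal}
\partial^2k=\hbox{a combination of }Lk,\ \partial Zk,\ \partial k,\ k ,
\end{equation}
and the coefficients have bounded $Z$-derivatives of all orders.

We apply Eq.~(\ref{normal}) to the second-order part of the commutator $[L,Z]$. By induction, $LZ^\alpha v$ is a combination, with coefficients of the same kind, of $Z^\beta f$, $\partial Z^\beta v$ and $Z^\beta v$ for $|\beta|\le|\alpha|$. The energy inequality for this system bounds every $\|Z^\alpha v\|_E$ uniformly in $\tau$. Equation~(\ref{normal}) then bounds every $Z^\alpha v$ in $H^2$ of spacetime. A weak limit as $\tau\to0$ solves $Lv=f$ and has $Z^\alpha v\in H^2$ for all $\alpha$.

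On either side of $\Sigma$ the coefficients are smooth. If all $Z^\alpha v$ lie in $H^p$ on that side, Eq.~(\ref{normal}) with $k=Z^\alpha v$ shows that they lie in $H^{p+1}$. Hence $v$ is smooth up to $\Sigma$ from each side. Since $v\in H^2$, the two traces of $v$ and of $\partial v$ agree.
\end{proof}

\begin{lemma}\label{lem4}
There is $G_\delta\in{\cal A}^2$, equal to $\eta$ near $t_0$, such that
\[
\|G_\delta-g\|_{C^1}\lesssim\delta,\qquad {\cal R}[G_\delta,\psi_\delta]\in\delta^M{\cal A}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem1}, ${\cal R}[g^\flat,\psi_\delta]$ belongs to ${\cal A}$, and its limit is ${\cal R}[g,\psi]=0$. It vanishes initially. Apply Lemma~\ref{lem2} to it with $\gamma_\delta=\gamma(g^\flat)$. Then $G^{(1)}=g^\flat-y$ has its residual in $\delta{\cal A}$, and $\|G^{(1)}-g\|_{C^1}\lesssim\delta$.

Suppose that $G^{(j)}$ has the stated properties with $j\ge1$ in place of $M$. Write its residual as $\delta^jf$, where $f\in{\cal A}$ vanishes initially. Let $L_\delta$ be the linearization of ${\cal R}[\,\cdot\,,\psi_\delta]$ at $G^{(j)}$. Its coefficients lie in ${\cal A}$, and their limits define an operator $L$ as in Lemma~\ref{lem3}.

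Solve $Lv=-\langle f\rangle$. Then $\langle L_\delta v^\flat+f\rangle=0$, so Lemma~\ref{lem2} gives $y$ with $L_\delta(v^\flat-y)+f\in\delta{\cal A}$. Set $G^{(j+1)}=G^{(j)}+\delta^j(v^\flat-y)$. By Taylor's theorem,
\[
{\cal R}[G^{(j+1)},\psi_\delta]\in\delta^j\big(f+L_\delta(v^\flat-y)\big)+\delta^{2j}{\cal A}\subset\delta^{j+1}{\cal A}.
\]
The correction vanishes initially and lies in $\delta{\cal A}^2$, so the other properties are preserved. We take $G_\delta=G^{(M)}$.
\end{proof}

The function $G_\delta$ is used only in the proof and is never computed. We now apply the extrapolation to it.

\begin{lemma}\label{lem5}
Let $g^*(t,x)=\sum_mc_mG_{m\delta}(t,x+m\delta\xi)$. On $U_t$ we have $|g^*-g|+|\partial(g^*-g)|\lesssim\delta^M$. On the whole box,
\begin{equation}\label{gstar}
|g^*-g|\lesssim\delta^M+\delta\lambda,\qquad|\partial(g^*-g)|\lesssim\delta^M+\lambda .
\end{equation}
\end{lemma}

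\begin{proof}
Let $0\le\tau\le M\delta$. If $d(t,x)\ge0$, then Eq.~(\ref{xi}) gives $d(t,x+\tau\xi)\ge2\tau$ for small $\delta$. Therefore
\[
G_\tau(t,x+\tau\xi)=G^+(t,x+\tau\xi,\tau),
\]
where $G^+$ is the inside part of the profile. The right side is smooth in $(t,x,\tau)$, and it equals $g$ at $\tau=0$. For any smooth function $k(\tau)$, the quantity $k(0)-\sum_mc_mk(m\delta)$ is, up to sign, an $M$th forward difference, and so it is $O(\delta^M)$. Applying this to $G^+(t,x+\tau\xi,\tau)$ and its $(t,x)$-derivatives proves the first claim for $d\ge0$. On the rest of $U_t$ we have $d(t,x+\tau\xi)\le-2\tau$, and the same argument applies to $G^-$.

The gradients $\partial g$ and $\partial g^*$ are uniformly Lipschitz. Since $\sum_m c_m=1$, Lemma~\ref{lem4} also gives $\|g^*-g\|_{C^1}\lesssim\delta$. Integrating from the nearest point of $\{d\ge0\}$ in the slice yields Eq.~(\ref{gstar}).
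\end{proof}

\subsection{The pseudospectral grid}

Fix $m$ and write $G=G_{m\delta}$. Let $G_N$ and $\gamma_N$ be the Fourier truncations of $G$ and $\gamma(G)$ to degree $N$. By Eq.~(\ref{derivs}), and because $N\delta=N^{1-\theta}$, the differences $G-G_N$ and $\gamma(G)-\gamma_N$ are smaller in $C^2$ than any power of $1/N$. In particular, $G_N$ is bounded in $C^2$, $\gamma_N$ is bounded in $C^1$, and $|{\cal R}[G_N,\psi_{m\delta}]|\lesssim\delta^M$. We put $e_m=g_m-G_N$.

\begin{lemma}\label{lem6}
For as long as $\|e_m\|_E\le N^{-3/2}$,
\begin{equation}\label{stab}
\|e_m(t)\|_E\lesssim\delta^M+\int_{t_0}^t\|\tilde\psi-\psi\|\,dt' .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index on $e$. The Cauchy-Schwarz inequality for the Fourier sums gives
\begin{equation}\label{inverse}
|e|\lesssim N^{1/2}\|e\|_E\le N^{-1},\qquad|\partial e|\lesssim N^{3/2}\|e\|_E\le1 .
\end{equation}
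Thus $|\gamma(g_m)-\gamma_N|\lesssim N^{-1}$. The $00$ component of this difference is zero, so it multiplies only second derivatives of $e$ which include a spatial derivative. Subtracting ${\cal R}[G_N,\psi_{m\delta}]$, we find
\[
{\cal R}[g_m,\phi_{m\delta}*\tilde\psi]=\gamma_N^{ab}\partial_a\partial_be+f ,
\]
where
\[
|f|\lesssim N^{-1}|\partial_x\partial e|+|\partial e|+|e|+\delta^M+|\phi_{m\delta}*(\tilde\psi-\psi)| .
\]

The grid norm $\|\cdot\|_J$ equals $\|\cdot\|$ on polynomials of degree $N$, and $\|\partial_x\partial e\|\lesssim N\|\partial e\|$. For any function $k$, the Cauchy-Schwarz inequality gives $|\phi_{m\delta}*k|^2\lesssim|\phi_{m\delta}|*|k|^2$. Because $\delta\ge1/J$, the trapezoidal sum of any translate of $|\phi_{m\delta}|$ is bounded. It follows that $\|\phi_{m\delta}*k\|_J\lesssim\|k\|$, and hence
\[
\|f\|_J\lesssim\|e\|_E+\delta^M+\|\tilde\psi-\psi\| .
\]

Now take $\partial_te$ as the test function in Eq.~(\ref{scheme}). The product $\gamma_N^{ab}\partial_a\partial_be\cdot\partial_te$ has degree at most $3N<J$, so the grid integrates it exactly. Integration by parts gives
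\[
\frac d{dt}\int\big(|\partial_te|^2-\gamma_N^{ij}\partial_ie\cdot\partial_je+|e|^2\big)d^3x\lesssim\|e\|_E^2+\|f\|_J\|e\|_E .
\]
By (A), $-\gamma_N^{ij}$ is uniformly positive definite, so the integral is comparable to $\|e\|_E^2$. It vanishes at $t_0$, and Gronwall's inequality gives Eq.~(\ref{stab}).
\end{proof}

Define
\[
r(t,x)=\delta^M+\sum_m\big(|e_m|+|\partial e_m|\big)(t,x+m\delta\xi).
\]
The shifts are diffeomorphisms close to the identity. Therefore
\begin{equation}\label{rbound}
|\tilde g-g^*|+|\partial(\tilde g-g^*)|\lesssim r,\qquad\|r\|\lesssim\delta^M+\sum_m\|e_m\|_E .
\end{equation}

\medskip\noindent
{\bf Proof of Theorem~\ref{thm1}.} For small $c$ and large $N$, Eq.~(\ref{stab}) bounds $\|e_m\|_E$ by $\frac12N^{-3/2}$. By continuity, the hypothesis of Lemma~\ref{lem6} never fails, and the ordinary differential equations~(\ref{scheme}) can be continued to $t_1$. The estimate follows from Eq.~(\ref{rbound}) and Lemma~\ref{lem5}. \hfill$\square$

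\subsection{The fluid}

We use the relative entropy method~\cite{Dafermos}, with the relativistic entropy variable $V$~\cite{RS}. The method has been applied to Newtonian flows with vacuum in Refs.~\cite{LXZ,GJW}, and the use of a negative effective enthalpy outside a star is familiar from stability theory~\cite{Rein}. The additional difficulty here is that $\tilde g$ is accurate to high order only on one side of the surface. We will show that matter which strays outside pays enough entropy to compensate.

\begin{lemma}\label{lem7}
Assume (B) and Eq.~(\ref{ceil}). For as long as $\|e_m\|_E\le N^{-3/2}$ for all $m$,
\begin{align}
\|\tilde T-T\|^2+\|\tilde\rho-\rho\|^2&\lesssim{\cal E}+\|r\|^2,\label{fl1}\\
{\cal E}(t)&\lesssim{\cal E}(0)+|{\cal D}(t)|+\int_0^t\big({\cal E}+\|r\|^2\big)\,dt' .\label{fl2}
\end{align}
\end{lemma}

\begin{proof}
By Eq.~(\ref{inverse}), $\tilde g$ is uniformly close to $g$ and $\partial\tilde g$ is bounded. Equations~(\ref{gstar}) and~(\ref{rbound}) give
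\begin{equation}\label{gdiff}
|\tilde g-g|+|\bar h-h|\lesssim\delta\lambda+r,\qquad|\partial(\tilde g-g)|\lesssim\lambda+r .
\end{equation}
Combining this with Eq.~(\ref{hout}), and absorbing the term $\delta\lambda$, we obtain
\begin{equation}\label{key}
\lambda\lesssim(1-\bar h)_++r .
\end{equation}

From now on we move indices with $\tilde g$. Let $\bar T$ be the stress-energy tensor of the cold state
\[
\bar u^a=\bar hV^a,\qquad\bar\rho=\rho(\bar h),\qquad\bar P=P(\bar h).
\]
Decompose $\tilde u=W\bar u+w$ with $w$ orthogonal to $\bar u$, so that $W^2=1+|w|^2$ is bounded. Put $z=\tilde u^0/\bar u^0$ and $\Theta=\tilde P-\kappa\tilde\rho^\Gamma\ge0$. For $\varrho\ge0$, define
\begin{align*}
\Phi(\varrho)&=\mu(\varrho)-\bar h\varrho+\bar P\\
&=\varrho\,(1-\bar h)_++n\kappa\big[\varrho^\Gamma-\bar\rho^\Gamma-\Gamma\bar\rho^{\Gamma-1}(\varrho-\bar\rho)\big].
\end{align*}
The bracket is homogeneous of degree $\Gamma$ in $(\varrho,\bar\rho)$. It is positive for $\varrho\ne\bar\rho$ and vanishes exactly to second order at $\varrho=\bar\rho>0$. Hence
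\begin{equation}\label{Phi}
\Phi(\varrho)\asymp\varrho\,(1-\bar h)_++(\varrho^{\Gamma/2}-\bar\rho^{\Gamma/2})^2 .
\end{equation}
Since $\Gamma\le2$ and the densities are bounded, this implies $(\tilde\rho-\bar\rho)^2\lesssim\Phi(\tilde\rho)$.

{\it Positivity.} Substitution in Eq.~(\ref{K}) gives
\begin{equation}\label{K0}
\frac{\bar hK^0}{\bar u^0}=\tilde\rho z(W-1)+\tilde P\big[(n+1)Wz-1-nz^\Gamma\big]+n\Theta z^\Gamma+\Phi(\tilde\rho z).
\end{equation}
Because $\tilde g^{00}<0$, we have $|w^0|\le|w|\bar u^0$, that is, $|z-W|\le|w|$. Thus $z\asymp1$, $|z-1|\lesssim|w|$ and $2Wz\ge1+z^2$. By the weighted arithmetic-geometric mean inequality,
\[
(n+1)Wz-1\ge\tfrac12(n+1)z^2+\tfrac12(n-1)\ge nz^\Gamma ,
\]
so the bracket in Eq.~(\ref{K0}) is nonnegative. Expansion about $W=z=1$ shows that it is $O(|w|^2)$. By Eq.~(\ref{Phi}), each of $\Phi(\tilde\rho z)$ and $\Phi(\tilde\rho)$ is bounded by a constant times the sum of the other and $\tilde\rho|w|^2$. Therefore
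\begin{equation}\label{coercive}
K^0\asymp\Phi(\tilde\rho)+\tilde\rho|w|^2+\Theta .
\end{equation}

We have $|\tilde T-\bar T|\lesssim|\tilde\rho-\bar\rho|+\tilde\rho|w|+\Theta$, and so $|\tilde T-\bar T|^2\lesssim K^0$. The pairs $(\bar T,\bar\rho)$ and $(T,\rho)$ are the same Lipschitz function of $V$ and the metric, evaluated at $\tilde g$ and at $g$. Both vanish unless $\bar h>1$ or $\lambda=0$, and in either case $\lambda\lesssim r$ by Eq.~(\ref{key}). Equation~(\ref{gdiff}) then gives $|\bar T-T|+|\bar\rho-\rho|\lesssim r$. This proves Eq.~(\ref{fl1}).

{\it Growth.} Let $\sigma_{ab}=\tilde\nabla_{(a}V_{b)}$, which is bounded. From $\partial_a\bar h=\bar h^3V^b\tilde\nabla_aV_b$ and Eq.~(\ref{eos}), we find $\tilde\nabla_a(\bar PV^a)=\bar T^{ab}\sigma_{ab}$. With Eq.~(\ref{defect}), this gives
\begin{equation}\label{balance}
{\cal E}(t)={\cal E}(0)-{\cal D}(t)-\int_0^t\!\!\int(\tilde T-\bar T)^{ab}\sigma_{ab}\,d\omega\,dt' .
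\end{equation}
Let $\Pi^{ab}=\tilde g^{ab}+\bar u^a\bar u^b$, and define
\begin{gather*}
\sigma_\parallel=\bar u^a\bar u^b\sigma_{ab},\qquad\sigma_\perp=\Pi^{ab}\sigma_{ab},\\
A_a=\Pi_a{}^b\sigma_{bc}\bar u^c,\qquad B=\bar h\sigma_\parallel+(\bar h-1)\sigma_\perp/n .
\end{gather*}
If these quantities are computed with $g$ instead of $\tilde g$, then
\[
2h^2A_a=h\,u^b\nabla_bu_a+\Pi_a{}^b\partial_bh,\qquad hB=u^a\partial_ah+\frac{h-1}n\nabla_au^a .
\]
In the star, these vanish by the Euler and continuity equations. They are Lipschitz on the whole box, so they are $O(\lambda)$. Returning to $\tilde g$ and using Eqs.~(\ref{gdiff}) and~(\ref{key}), we obtain
\begin{equation}\label{AB}
|A|+|B|\lesssim\lambda+r\lesssim(1-\bar h)_++r .
\end{equation}

With $\tilde\mu=\tilde\rho+n\tilde P$, we have
\[
\tilde T^{ab}\sigma_{ab}=\tilde\mu\sigma_\parallel+\tilde P\sigma_\perp+(\tilde\mu+\tilde P)\big(2Ww^aA_a+|w|^2\sigma_\parallel+w^aw^b\sigma_{ab}\big),
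\]
while $\bar T^{ab}\sigma_{ab}=\mu(\bar\rho)\sigma_\parallel+\bar P\sigma_\perp$. We subtract, using $\mu(\tilde\rho)-\mu(\bar\rho)=\bar h(\tilde\rho-\bar\rho)+\Phi(\tilde\rho)$ and $\kappa\varrho^\Gamma=(\mu(\varrho)-\varrho)/n$. The result is
\[
(\tilde T-\bar T)^{ab}\sigma_{ab}=(\tilde\rho-\bar\rho)B+\Phi(\tilde\rho)\Big(\sigma_\parallel+\frac{\sigma_\perp}n\Big)+O\big(\tilde\rho|w||A|+\tilde\rho|w|^2+\Theta\big).
\]
Where $\bar h<1$ we have $\bar\rho=0$. Thus Eq.~(\ref{AB}) gives
\[
|\tilde\rho-\bar\rho||B|+\tilde\rho|w||A|\lesssim\tilde\rho\,(1-\bar h)_++(\tilde\rho-\bar\rho)^2+\tilde\rho|w|^2+r^2 .
\]
By Eqs.~(\ref{Phi}) and~(\ref{coercive}), the integrand in Eq.~(\ref{balance}) is therefore $O(K^0+r^2)$. This proves Eq.~(\ref{fl2}).
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{thm2}.} Put $X={\cal E}+\sum_m\|e_m\|_E^2$. For $t\le0$ the source is exact, so Lemma~\ref{lem6} gives $\|e_m\|_E\lesssim\delta^M$. For $t\ge0$, and for as long as all $\|e_m\|_E\le N^{-3/2}$, we combine the square of Eq.~(\ref{stab}) with Eqs.~(\ref{rbound}), (\ref{fl1}) and~(\ref{fl2}) to get
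\[
X(t)\lesssim\delta^{2M}+\epsilon^2+\int_0^tX\,dt' .
\]
Hence $X\lesssim\delta^{2M}+\epsilon^2$. For small $c$ and large $N$ this gives $\|e_m\|_E\le\frac12N^{-3/2}$, so by continuity the estimate holds up to $t_1$. The stated bounds follow from Lemma~\ref{lem5} and Eqs.~(\ref{rbound}) and~(\ref{fl1}).

Suppose finally that the initial fluid data are exact. At $t=0$ we then have $\Theta=0$. In the star, $|w|\lesssim r$ and
\[
\Phi(\rho)=P(\bar h)-P(h)-P'(h)(\bar h-h)\lesssim r^2 .
\]
Outside it, $\tilde\rho=0$ and $\Phi(0)=P(\bar h)\lesssim r^2$ by Eqs.~(\ref{hout}) and~(\ref{gdiff}). Equation~(\ref{coercive}) now gives ${\cal E}(0)\lesssim\|r\|^2\lesssim\delta^{2M}$. \hfill$\square$

\section{Tests}\label{tests}

We make two analytic checks. The first shows that direct sampling of the source can be no better than quadratic in general. Consider $\partial_t^2v=\partial_x^2v+(\cos x)_+$ in one dimension, whose source has the same kink as the density of an $n=1$ star. If $J$ is a multiple of four, the mean of the source over the points $2\pi j/J$ is
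\[
\frac1J\cot\frac\pi J=\frac1\pi-\frac\pi{3J^2}+O(J^{-4}),
\]
whereas its true mean is $1/\pi$. The mean of $v$ therefore acquires the error $-\pi t^2/(6J^2)+O(J^{-4})$. Since this error lies in the constant mode, filtering the high modes does not affect it.

Second, we check that our hypotheses hold for every static polytrope with finite radius $R_*$ and integer $n\ge1$. This includes the stable and unstable TOV stars of Ref.~\cite{DKT}. Write the metric as
\[
-\alpha^2dt^2+a^2dR^2+R^2d\Omega^2,\qquad a^{-2}=1-2{\sf m}/R .
\]
Inside the star,
\[
{\sf m}'=4\pi R^2\mu,\qquad-\frac{h'}h=\frac{\alpha'}\alpha=\frac{{\sf m}+4\pi R^3P}{R(R-2{\sf m})} .
\]
The solution is smooth at the center, and $2{\sf m}<R$ at the surface~\cite{RSch}. For integer $n$, $\mu$ and $P$ are polynomials in $h$ when $h\ge1$. The interior solution is therefore smooth up to $R_*$, with $h'(R_*)<0$. Since $\mu$ and $P$ are continuous, $\alpha$ and $a$ are $C^1$ and piecewise smooth.

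Harmonic coordinates are $x^i=\varpi(R)\,\hat x^i$, where $\hat x$ is the radial unit vector and $\varpi$ is the regular solution of
\[
(R^2\alpha a^{-1}\varpi')'=2\alpha a\varpi .
\]
This solution has $\varpi'>0$ and is $C^2$ and piecewise smooth. It follows that
\[
g^{00}=-\alpha^{-2},\qquad g^{ij}=(\varpi'/a)^2\hat x^i\hat x^j+(\varpi/R)^2(\delta^{ij}-\hat x^i\hat x^j)
\]
are $C^1$ and piecewise smooth, and that they satisfy the inequalities in (A).

We place the star in a large box and interpolate $g^{ab}$ to a constant metric in a buffer zone near the faces. The smooth residual in the buffer is included in $Q$. Then (A) and (B) hold, with $\hat g$ the static metric itself, and we may take $\xi=-3x/\varpi(R_*)$ near the star. Theorems~\ref{thm1} and~\ref{thm2} thus apply to these stars on any finite time interval.

We conclude that a smooth stellar surface need not limit the order of the spectral part of a two-grid code. Our analysis has the following limitations. For general data we assume, and do not prove, the existence of a solution satisfying (A) and (B). Shocks are covered only by Theorem~\ref{thm1}, and noninteger polytropic indices, intersecting fronts, outer boundaries and excision are not treated. We have not bounded the defect of any particular FD scheme, so the total error still depends on the accuracy of the fluid grid. Finally, the constants depend on $M$ and $t_1$, and the weights in Eq.~(\ref{extrap}) can amplify errors by up to $2^M-1$. Numerical experiments will be needed to find the resolution at which the higher order becomes useful.

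\begin{thebibliography}{99}

\bibitem{MofM} H. Dimmelmeier, J. Novak, J. A. Font, J. M. Ib\'a\~nez and E. M\"uller, {\it Phys. Rev. D} {\bf 71}, 064023 (2005).

\bibitem{DKT} M. D. Duez, L. E. Kidder and S. A. Teukolsky, arXiv:gr-qc/0702126.

\bibitem{D08} M. D. Duez, F. Foucart, L. E. Kidder, H. P. Pfeiffer, M. A. Scheel and S. A. Teukolsky, {\it Phys. Rev. D} {\bf 78}, 104015 (2008), arXiv:0809.0002.

\bibitem{HKT} F. H\'ebert, L. E. Kidder and S. A. Teukolsky, arXiv:1804.02003.

\bibitem{Deppe} N. Deppe {\it et al.}, arXiv:2109.11645; arXiv:2406.19038.

\bibitem{Adhikari} A. Adhikari {\it et al.}, arXiv:2502.07204.

\bibitem{RAKI} R. Matur, B. Karakas, I. Hawke and N. Andersson, arXiv:2610.39792.

\bibitem{WS} J. R. Westernacher-Schneider, arXiv:2010.05126.

\bibitem{Marshall} E. Marshall, arXiv:2611.35789.

\bibitem{ML} M. S. Mock and P. D. Lax, {\it Comm. Pure Appl. Math.} {\bf 31}, 423 (1978).

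\bibitem{MMO} A. Majda, J. McDonough and S. Osher, {\it Math. Comp.} {\bf 32}, 1041 (1978).

\bibitem{SJ} J.-P. Suarez and G. Jacobs, arXiv:1611.05510.

\bibitem{PMS} J. Piotrowska, J. M. Miller and E. Schnetter, arXiv:1712.09952.

\bibitem{HVB} E. W. Hester, G. M. Vasil and K. J. Burns, {\it J. Comput. Phys.} {\bf 430}, 110043 (2021).

\bibitem{GH} L. Lindblom, M. A. Scheel, L. E. Kidder, R. Owen and O. Rinne, {\it Class. Quantum Grav.} {\bf 23}, S447 (2006).

\bibitem{Orszag} S. A. Orszag, {\it J. Atmos. Sci.} {\bf 28}, 1074 (1971).

\bibitem{Boyd} J. P. Boyd, {\it J. Comput. Phys.} {\bf 103}, 243 (1992).

\bibitem{Strang} G. Strang, {\it Numer. Math.} {\bf 6}, 37 (1964).

\bibitem{RM} J. B. Rauch and F. J. Massey III, {\it Trans. Amer. Math. Soc.} {\bf 189}, 303 (1974).

\bibitem{Dafermos} C. M. Dafermos, {\it Arch. Rational Mech. Anal.} {\bf 70}, 167 (1979).

\bibitem{RS} T. Ruggeri and A. Strumia, {\it Ann. Inst. H. Poincar\'e A} {\bf 34}, 65 (1981).

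\bibitem{LXZ} T. Luo, Z. Xin and H. Zeng, arXiv:1402.3640.

\bibitem{GJW} S. S. Ghoshal, A. Jana and E. Wiedemann, arXiv:2103.16560.

\bibitem{Rein} G. Rein, {\it Arch. Rational Mech. Anal.} {\bf 168}, 115 (2003).

\bibitem{RSch} A. D. Rendall and B. G. Schmidt, {\it Class. Quantum Grav.} {\bf 8}, 985 (1991).

\end{thebibliography}

\end{document}
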